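# A short proof that totally geodesic subspaces determine a standard arithmetic locally symmetric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that an $\mathbb R$-simple arithmetic locally symmetric orbifold coming from a quadratic form of dimension at least 5 is determined, up to commensurability, by the commensurability classes of its totally geodesic subspaces. We give a short proof: choose one vector in each quadratic space by weak approximation, and compare Witt indices. The proof does not need $\mathbb R$-simplicity, and it uses only subforms of codimension one.

## 1. Introduction

### Setting

All quadratic forms are nondegenerate. Let $q$ be a form of dimension at least 4 over a number field $k$, and put $\mathbf G_q=R_{k/\mathbb Q}\mathbf{SO}(q)$. The Lie algebra of $\mathbf G_q$ is $\mathfrak{so}(q)$, viewed over $\mathbb Q$. Let $X_q$ be the symmetric space of $\mathbf G_q(\mathbb R)$. As usual, the metric on each irreducible symmetric space is normalized once and for all.

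Call $q$ *indefinite* if it is isotropic at some archimedean place, real or complex. Then $M_q=\mathbf G_q(\mathbb Z)\backslash X_q$ is a nonflat orbifold of finite volume [BHC]. An orbifold *comes from* $q$ if it is commensurable with $M_q$. It is *$\mathbb R$-simple* if $q$ is isotropic at exactly one archimedean place.

A *totally geodesic subspace* of $M=\Gamma\backslash X$ is an orbifold $\mathrm{Stab}_\Gamma(Y)\backslash Y$, where $Y\subsetneq X$ is a complete connected totally geodesic submanifold. Let $\mathbb QTG(M)$ be the set of commensurability classes of those that are nonflat and of finite volume. This set depends only on the commensurability class of $M$.

Suppose that $q(x)\neq0$ and that $r=q|_{x^\perp}$ is indefinite. The inclusion $\mathbf G_r\subset\mathbf G_q$ realizes $X_r$ as a proper totally geodesic submanifold of $X_q$. So $M_r$, with the induced metric, defines an element of $\mathbb QTG(M_q)$. Write $\mathcal S(q)\subset \mathbb QTG(M_q)$ for the set of these *hyperplane sections*.

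### Previous results

Following work of McReynolds and Reid on hyperbolic 3-manifolds [MR], Meyer proved the following.

**Theorem** (Meyer [M, Theorem B]). *Let $M$ and $M'$ be $\mathbb R$-simple orbifolds coming from quadratic forms of dimension at least 5. If $\mathbb QTG(M)=\mathbb QTG(M')$, then $M$ and $M'$ are commensurable.*

This includes all standard arithmetic hyperbolic $n$-orbifolds with $n\ge4$ [M, Theorem C]. For these, Meyer shows that subspaces of codimensions one and two suffice, and that codimension one suffices when $n$ is even.

To my knowledge, his is the only proof in the literature. It occupies Sections 3–8 of [M]. It translates Hasse invariants into Tits indices, identifies the field of definition, and then constructs a distinguishing subform in each of four cases:

- different real signatures;
- odd dimension;
- even dimension with equal discriminants;
- even dimension with different discriminants.

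The last three constructions rest on Hilbert symbol computations and on the existence theorem for global forms with prescribed local invariants.

### What is new

**Theorem 1.** *Let $q$ and $q'$ be indefinite forms of dimensions $m,m'\geq5$ over number fields $k$ and $k'$. Suppose that*
$$\mathcal S(q)\subset\mathbb QTG(M_{q'})\qquad\text{and}\qquad \mathcal S(q')\subset\mathbb QTG(M_q).$$
*Then there is an isomorphism $\tau:k\to k'$ such that $q^\tau=q\otimes_\tau k'$ is similar to $q'$. In particular, $M_q$ and $M_{q'}$ are commensurable.*

The hypothesis holds whenever $\mathbb QTG(M_q)=\mathbb QTG(M_{q'})$, so Theorem 1 contains Theorems A, B and C of [M]. It also removes the assumption of $\mathbb R$-simplicity. Further, it shows that totally geodesic hypersurfaces alone determine the commensurability class of a standard arithmetic hyperbolic $n$-orbifold for every $n\geq4$, odd or even.

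The main point is the simpler proof. One application of weak approximation replaces the four constructions, and real, complex and finite places are treated together. No Hilbert symbols, Hasse invariants, Tits indices or existence theorems for forms appear. No result of [M] is used.

The ideas of testing with subforms that have prescribed local behaviour, and of comparing local ranks, are Meyer's. Lemma 2 below is a version of a standard density argument; compare [M, §3] and [BBKS]. Lemma 3 adapts the classical fact that an $n$-manifold with an isometry group of dimension $\binom{n+1}2$ has constant curvature [K, Ch. II, §3]. A totally geodesic subspace need not come from a subform [BBKS], and these two lemmas let us avoid any classification of such subspaces.

## 2. Classical facts

We write $\mathbb H$ for the hyperbolic plane $\langle1,-1\rangle$, $i(f)$ for the Witt index of a form $f$, and $f_v$ for its completion at a place $v$. Besides weak approximation, Witt cancellation, Levi's theorem and Chebotarev's theorem, we use the following.

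**(F1)** (Borel density [B1].) Let $\mathbf H$ be a connected linear algebraic $\mathbb Q$-group whose Lie algebra is simple over $\mathbb Q$, with $\mathbf H(\mathbb R)$ noncompact. Then every finite-index subgroup of $\mathbf H(\mathbb Z)$ is Zariski dense in $\mathbf H$.

**(F2)** Let $f$ be a form of dimension $n\geq4$ over a field $K$ of characteristic 0. Then $\mathfrak{so}(f)$ is semisimple, of dimension $\binom n2$ and absolute rank $\lfloor n/2\rfloor$, with Killing form $(n-2)\operatorname{tr}(AC)$. Unless $n=4$ and $\det f$ is a square, it is simple over $K$, and hence over any subfield of finite index [KMRT, §15.B]. Its $K$-rank is $i(f)$ [B2, §23.4]. In particular, the $K$-Lie algebra $\mathfrak{so}(f)$ determines $i(f)$.

**(F3)** Over a completion of a number field, any two anisotropic forms of the same dimension $\geq3$ are similar [L, Ch. VI, §2]. (Over $\mathbb R$ and $\mathbb C$ this is trivial.)

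**(F4)** At a finite place of odd residue characteristic, call a form *unimodular* if it can be diagonalized with unit coefficients. The anisotropic part of such a form has dimension at most 2, and all nonzero values of that part have even valuation [L, Ch. VI, §§1–2].

**(F5)** (Hasse principle for similarity [O, Theorem 1].) Two forms over a number field that are similar at every place are similar. This takes the place of the Hasse principle for special orthogonal groups used in [M, §8].

## 3. Two lemmas

**Lemma 2.** *Let $r$ and $q'$ be indefinite forms over number fields, with $\mathfrak{so}(r)$ simple. Suppose that $M_r$, for some invariant metric on $X_r$, is commensurable with a totally geodesic subspace of $M_{q'}$. Then there is an injective, nonsurjective homomorphism of $\mathbb Q$-Lie algebras $\mathfrak{so}(r)\to\mathfrak{so}(q')$.*

*Proof.* Put $\mathbf H=\mathbf G_r$ and $\mathbf G=\mathbf G_{q'}$, with $\mathbb Q$-Lie algebras $\mathfrak h$ and $\mathfrak g$. Lift the commensurability to universal covers. This identifies $X_r$ with a totally geodesic $Y\subsetneq X_{q'}$ in such a way that the group
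$$\Delta=\{(\lambda,\gamma)\in\mathbf H(\mathbb Z)\times\mathbf G(\mathbb Z):\ \gamma y=\lambda y\text{ for all }y\in Y\}$$
projects onto a finite-index subgroup of $\mathbf H(\mathbb Z)$.

The Zariski closure of $\Delta$ is a $\mathbb Q$-group. By (F1), its Lie algebra $\mathfrak d\subset\mathfrak h\oplus\mathfrak g$ projects onto $\mathfrak h$. By Levi's theorem this projection splits. So $\mathfrak d$ contains the graph of a homomorphism $\varphi:\mathfrak h\to\mathfrak g$.

To see that $\varphi\ne0$, let $\mathfrak e\subset\mathfrak h_{\mathbb R}\oplus\mathfrak g_{\mathbb R}$ consist of the pairs whose Killing fields agree along $Y$. Every Killing field of $Y$ extends to one of $X_{q'}$, because infinitesimal transvections extend and generate the Lie algebra of Killing fields. Hence $\mathfrak e$ projects onto $\mathfrak h_{\mathbb R}$. The group $\mathrm{Ad}\,\Delta$ preserves $\mathfrak e$, so $[\mathfrak d,\mathfrak e]\subset\mathfrak e$.

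If $\varphi=0$, then $\mathfrak h\oplus0\subset\mathfrak d$, and therefore
$$\mathfrak e\supset[\mathfrak h_{\mathbb R},\mathfrak h_{\mathbb R}]\oplus0=\mathfrak h_{\mathbb R}\oplus0.$$
This says that $\mathfrak h_{\mathbb R}$ acts trivially on $Y=X_r$, which is false.

Thus $\varphi\neq0$, and $\varphi$ is injective because $\mathfrak h$ is simple. It is not an isomorphism, since $\dim X_r<\dim X_{q'}$. ∎

**Lemma 3.** *Let $r$ and $f$ be forms of dimensions $m-1$ and $m\geq5$ over a field $K$ of characteristic 0. If $\mathfrak{so}(r)$ embeds in $\mathfrak{so}(f)$ over $K$, then*
$$i(r)\leq i(f)\leq i(r)+1.$$

*Proof.* Let $B$ be the Killing form of $\mathfrak g=\mathfrak{so}(f)$, and let $\mathfrak h$ be the image of $\mathfrak{so}(r)$. By Cartan's criterion, $B$ is nondegenerate on $\mathfrak h$. So $\mathfrak g=\mathfrak h\oplus\mathfrak p$, where $\mathfrak p=\mathfrak h^\perp$ has dimension $m-1$. Put $s=B|_{\mathfrak p}$.

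The adjoint action gives a homomorphism $\mathfrak h\to\mathfrak{so}(s)$. Its kernel is a proper ideal of $\mathfrak g$, hence zero. By dimension, it identifies $\mathfrak h$ with $\mathfrak{so}(s)$.

The alternating trilinear form $B([y,z],w)$ on $\mathfrak p$ is therefore $\mathbf{SO}(s)$-invariant. It vanishes on any three vectors of an orthogonal basis, as one sees by changing the signs of one of them and of a fourth basis vector. Hence $[\mathfrak p,\mathfrak p]\subset\mathfrak h$.

For $y,z\in\mathfrak p$, define $y\wedge z\in\mathfrak{so}(s)$ by $(y\wedge z)w=B(z,w)y-B(y,w)z$. For $A,C\in\mathfrak h$, adding the traces on $\mathfrak h$ and on $\mathfrak p$ gives
$$B(A,C)=(m-3)\operatorname{tr}_{\mathfrak p}(AC)+\operatorname{tr}_{\mathfrak p}(AC)=(m-2)\operatorname{tr}_{\mathfrak p}(AC).$$
In particular,
$$B(A,y\wedge z)=2(m-2)B(Ay,z)=2(m-2)B(A,[y,z]).$$
Thus $[y,z]=c\,y\wedge z$, where $c=1/(2m-4)$.

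Adjoin to $\mathfrak p$ an orthogonal vector $e$ with $B(e,e)=-c$. In $\mathfrak{so}(s\perp\langle-c\rangle)$ we have
$$[A,y\wedge e]=(Ay)\wedge e,\qquad [y\wedge e,z\wedge e]=c\,y\wedge z.$$
So $A+y\mapsto A+y\wedge e$ is an isomorphism $\mathfrak g\to\mathfrak{so}(s\perp\langle-c\rangle)$. By (F2), $i(r)=i(s)$ and $i(f)=i(s\perp\langle-c\rangle)$. Adding one variable raises the Witt index by 0 or 1. ∎

## 4. Proof of Theorem 1

### Step 1. Choose one vector in each space

Let $d\in k^\times$ represent $(-1)^{\lfloor m/2\rfloor}\det q$, and define $d'\in k'^\times$ likewise. Fix a finite Galois extension $F/\mathbb Q$ containing $k(\sqrt d)$ and $k'(\sqrt{d'})$. Choose two disjoint finite sets $P$ and $T$ of places of $\mathbb Q$ as follows.

- The set $P$ contains $\infty$, $2$ and the primes ramified in $F$. The forms $q$ and $q'$ are unimodular at all places not over $P$.
- Every element of $\mathrm{Gal}(F/\mathbb Q)$ is the Frobenius element of some place of $F$ over $T$. This is possible by Chebotarev's theorem, and it forces $T\neq\emptyset$.

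Put $\ell=\lfloor(m-1)/2\rfloor\geq2$. For each place $v$ of $k$, put
$$j_v(q)=\min\{i(q_v),\ell\}.$$
Then $q_v\cong j_v(q)\,\mathbb H\perp u_v$ with $\dim u_v\geq1$. By (F4), $j_v(q)=\ell$ for $v$ not over $P$.

There is a vector $x$ over $k$, with $q(x)\neq0$, such that $x$ and $r=q|_{x^\perp}$ satisfy:

- **(a)** $i(r_v)\geq j_v(q)$ for every $v$ over $P$;
- **(b)** $q(x)$ has odd valuation at every $v$ over $T$.

Indeed, for $v$ over $P$, take $x_v$ in the summand $u_v$ with $q(x_v)\ne0$. For $v$ over $T$, take $x_v$ in a summand $\mathbb H$ with $q(x_v)$ a uniformizer. By weak approximation, choose $x$ so close to each $x_v$ that $q(x)/q(x_v)$ is a nonzero square in $k_v$. This gives (b). Witt cancellation gives $r_v\cong q_v|_{x_v^\perp}$, and hence (a).

Choose $x'$ and $r'$ for $q'$ in the same way.

### Step 2. The fields and dimensions agree

By (a), $r$ is indefinite. By (b), $\det r=\det q/q(x)$ has odd valuation at a place that is unramified in $F$, so it is not a square in $F$. By (F2), $\mathfrak{so}(r_E)$ is then simple for every field $E$ with $k\subset E\subset F$. Lemma 2 now gives an injective, nonsurjective $\mathbb Q$-homomorphism
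$$\varphi:\mathfrak{so}(r)\to\mathfrak{so}(q').$$

*Claim. If $m'\leq m+1$, there are a field embedding $\tau:k\to k'$ and a $k'$-embedding $\mathfrak{so}(r^\tau)\to\mathfrak{so}(q')$.*

Write $k\otimes_{\mathbb Q}k'$ as a product of fields $E$. Since $F$ is Galois, each $E$ embeds in $F$ over $k$. The map $\varphi$ extends to a nonzero $k'$-homomorphism
$$\mathfrak{so}(r)\otimes_{\mathbb Q}k'=\prod_E\mathfrak{so}(r_E)\longrightarrow\mathfrak{so}(q').$$
The factors are simple, so this map is injective on one of them. Comparing absolute ranks of Lie algebras over $k'$ gives, for that factor,
$$[E:k']\,\ell\leq\lfloor m'/2\rfloor\leq\ell+1.$$
As $\ell\geq2$, we get $E=k'$. This proves the claim.

By symmetry we may assume $m'\leq m$. The claim applies, and it shows that $m-1\leq m'$. So it also applies with the two forms exchanged, giving an embedding $\tau':k'\to k$. Hence $[k:\mathbb Q]=[k':\mathbb Q]$, and both $\tau$ and $\tau'$ are isomorphisms. We do not assume that they are inverse to each other.

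Since $\varphi$ is not surjective, counting dimensions over $\mathbb Q$ gives $m-1<m'$. Thus $m=m'$.

For a place $v$ of $k$, let $\tau v$ be the corresponding place of $k'$. Lemma 3 gives
$$i(r_v)\leq i(q'_{\tau v})\leq i(r_v)+1.\tag{1}$$
The same holds with $(r',q,\tau')$ in place of $(r,q',\tau)$.

### Step 3. We have $j_v(q)=j_{\tau v}(q')$ for every $v$

For $v$ not over $P$, both sides equal $\ell$. For $v$ over $P$, (a) and (1) give $j_v(q)\leq j_{\tau v}(q')$. Summing,
$$\sum_{v\text{ over }P}j_v(q)\leq\sum_{v'\text{ over }P}j_{v'}(q').$$
The same argument with $\tau'$ gives the opposite inequality. So equality holds term by term.

### Step 4. If $m=2n$ is even, then $\tau(d)=d'$ modulo squares

Put $\delta=\tau^{-1}(d')$. Since $F$ is Galois, it contains $\sqrt\delta$. We first show that $\sqrt d\in k(\sqrt\delta)$.

If not, some element of $\mathrm{Gal}(F/k)$ fixes $\sqrt\delta$ and moves $\sqrt d$. By the choice of $T$, there is then a place $v$ of $k$ over $T$ at which $\delta$ is a square and $d$ is not. A binary form is hyperbolic exactly when the negative of its determinant is a square. So (F4) gives $i(q'_{\tau v})=n$ and $i(q_v)=n-1$.

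By (1), $i(r_v)\geq n-1$. Therefore, for some $b\in k_v^\times$,
$$q_v\cong r_v\perp\langle q(x)\rangle\cong(n-1)\mathbb H\perp\langle b,q(x)\rangle .$$
The last summand is the anisotropic part of $q_v$. It represents $q(x)$, which has odd valuation by (b). This contradicts (F4).

So $\sqrt d\in k(\sqrt\delta)$. If $d$ is not a square, it follows that $d=\delta$ modulo squares. If $d$ is a square, the symmetric statement $\sqrt{d'}\in k'\big(\sqrt{\tau'^{-1}(d)}\big)$ shows that $d'$ is a square too. This proves the assertion.

### Step 5. Conclusion

Identify $k$ with $k'$ by $\tau$, and let $v$ be any place. By Step 3, with $j=j_v(q)$,
$$q_v\cong j\mathbb H\perp u,\qquad q'_v\cong j\mathbb H\perp u',\qquad \dim u=\dim u'\geq1.$$
The forms $u$ and $u'$ are similar:

- In dimension 1 this is clear.
- In dimension 2, $m$ is even, so they have the same determinant $a$ by Step 4. Both are similar to $\langle1,a\rangle$.
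- In dimension at least 3 we have $j<\ell$. Then both are anisotropic, and (F3) applies.

Every nonzero multiple of $\mathbb H$ is isometric to $\mathbb H$, so $q_v$ and $q'_v$ are similar. By (F5), $q$ and $q'$ are similar.

Hence $\mathbf G_q\cong\mathbf G_{q'}$ over $\mathbb Q$. Such an isomorphism induces an isometry $X_q\to X_{q'}$ and carries arithmetic subgroups to arithmetic subgroups. So $M_q$ and $M_{q'}$ are commensurable. ∎

## 5. An example

The rational forms $q=\langle1,1,1,1,1,-5\rangle$ and $q'=\langle1,1,1,3,3,-1\rangle$ define hyperbolic 5-orbifolds. In [M, §7] they are distinguished by a subform of codimension two.

Take instead $x=(2,1,1,1,0,0)$. Then $q(x)=7$, and $r=q|_{x^\perp}$ has signature $(4,1)$. Since 5 is not a square modulo 7, the argument of Step 4 gives $i(r_7)\le1$, whereas $i(q'_7)=3$. By Lemmas 2 and 3, the hypersurface $M_r$ of $M_q$ is not commensurable with any totally geodesic subspace of $M_{q'}$.
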